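# Ramsey achievement games on uncolored graphs are PSPACE-complete

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the $H$-game on a graph $G$, two players alternately pick edges of $G$. In the Maker-Maker convention, the first player to own a copy of $H$ wins. In the Maker-Breaker convention, the second player only tries to block. Slany proved in 1999 that these games are PSPACE-complete when $H$ is part of the input and some edges are colored in advance, and he left the case of uncolored boards open. Hardness on uncolored boards has since been shown in the Maker-Breaker convention, for specially designed targets with at least 39 edges. We prove that both conventions are PSPACE-complete on uncolored boards for every fixed $H$ that is 3-connected, or strictly 2-balanced with at least four edges. This covers all cliques and cycles on at least four vertices. For the Maker-Breaker convention, four edges is optimal unless P = PSPACE. The proof treats intermediate positions as achievement positional games, in the sense of Galliot and Sénizergues, and compares their delays. We also show that Maker-Breaker games of rank 4 remain PSPACE-complete on hypergraphs of arbitrarily large girth.

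## 1 Introduction

**Ramsey games.** Fix a graph $H$, the *target*. The *$H$-game* on a graph $G$, the *board*, is the positional game played on $E(G)$ whose winning sets are the edge sets of the copies of $H$ in $G$. Its *Maker-Maker* version, also called the Ramsey achievement game or strong Ramsey game, is a race to complete a copy of $H$. Its *Maker-Breaker* version asks whether the first player can complete a copy at all. These games were studied by Erdős and Selfridge [8], Chvátal and Erdős [6] and Harary [14], and clique targets are a central subject of Beck's book [1].

Slany [21] initiated the study of their complexity. He proved PSPACE-completeness when the input consists of $G$, $H$, and edges already owned by the players. He left open what happens when the game starts from an uncolored board.

For the Maker-Breaker convention, Duchêne, Gledel, Mc Inerney, Nisse, Oijid, Parreau and Stojaković [7] proved PSPACE-completeness on uncolored boards for a particular tree on 91 vertices, and for a particular graph with 51 vertices and 57 edges. Brinkmann and Srivastav [2] note that, using [9], the tree can be reduced to 45 vertices and the second target to 35 vertices and 39 edges. Targets with at most three edges are tractable, because all Maker-Breaker games of rank 3 are [10]. Galliot [9] proved hardness for the variant of the $C_4$-game in which the players pick *vertices*, in both conventions. For the game on the edges of an uncolored board, we know of no hardness result for any clique or cycle, and none for any target in the Maker-Maker convention.

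**Two colors of winning sets.** On general hypergraphs, both conventions are PSPACE-complete from rank 4 on [9, 12]. There are two obstacles to transferring this to $H$-games.

The first obstacle is geometric. The known hard instances have heavily overlapping winning sets, whereas copies of a small graph can overlap in few ways without creating further copies.

The second obstacle is the opening. If each copy of $H$ has two edges of its own, then the second player blocks by pairing them. The first player must therefore obtain such edges without losing the initiative. For a dense target, the threats that make this possible take many moves to carry out. In the Maker-Maker convention, the same threats are also available to the opponent.

We overcome the second obstacle with the framework of Galliot and Sénizergues [11], in which each player has a separate family of winning sets. This class of games is closed under making moves, and it has a monotonicity property that Maker-Maker games lack. Moreover, a race between two disjoint games is governed by their *delays*, a notion that [11] adapts from Leader [17]. Monotonicity lets us extract a gadget from a minimal graph, and delays let us use it without knowing what it looks like. Obtaining gadgets from minimal graphs is an idea borrowed from the signal senders of Ramsey theory [3, 4].

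**Objectives and results.** We settle Slany's problem for achievement games, with a fixed target. Theorem 4.2 states that the $H$-game on uncolored boards is PSPACE-complete, in both conventions, whenever $H$ is 3-connected or is strictly 2-balanced with at least four edges. See Table 1. To deal with the geometric obstacle, we first prove that Maker-Breaker games of rank 4 are PSPACE-complete on hypergraphs of arbitrarily large girth (Theorem 4.1). In particular, this holds for linear hypergraphs, for which rank 3 is tractable [16].

| Target $H$ | Maker-Breaker | Maker-Maker |
|---|---|---|
| $K_3$ | P [16] | open |
| $K_k$ or $C_k$, with $k\ge4$ | **PSPACE-c** [Cor. 4.3] | **PSPACE-c** [Cor. 4.3] |
| 3-connected | **PSPACE-c** [Th. 4.2] | **PSPACE-c** [Th. 4.2] |
| Strictly 2-balanced, at least 4 edges | **PSPACE-c** [Th. 4.2] | **PSPACE-c** [Th. 4.2] |

*Table 1: Complexity of deciding whether the first player wins the $H$-game on an uncolored graph. Bold entries are new.*

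Section 2 sets up the games and the decision problems. Section 3 develops the general tools, including the gadget. Section 4 contains the reductions, and Section 5 discusses the remaining cases.

## 2 Preliminaries

### 2.1 Definitions

Graphs are finite and simple, and copies of $H$ need not be induced. We write $v(J)$ and $e(J)$ for the numbers of vertices and edges of a graph $J$. If $v(J)\ge3$, we set
$$\rho(J)=\frac{e(J)-1}{v(J)-2}.$$
A graph $H$ is *strictly 2-balanced* if $\rho(J)<\rho(H)$ for every proper subgraph $J$ with at least three vertices.

We call $H$ *suitable* if it is 3-connected, or strictly 2-balanced with at least four edges. In the second case, it is standard that $H$ is 2-connected and $\rho(H)>1$. Thus every suitable graph is connected and has at least four edges, two of which are vertex-disjoint.

Following [11], an *achievement positional game* $\mathcal G=(V,E_L,E_R)$ consists of a finite set $V$ of *elements* and two families of nonempty subsets of $V$, the *blue sets* $E_L$ and the *red sets* $E_R$. The players, Left (he) and Right (she), alternately pick free elements. Play stops with a win for Left as soon as he owns a blue set, and with a win for Right as soon as she owns a red set. If the elements run out first, the result is a draw.

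We say that a player *wins $\mathcal G$* if that player has a winning strategy on $\mathcal G$ **as the first player**.

Let $\mathcal H$ be the family of edge sets of copies of $H$ in a graph $G$. We write $\mathcal G(G)$ for the $H$-game on $G$. This is $(E(G),\mathcal H,\mathcal H)$ in the Maker-Maker convention and $(E(G),\mathcal H,\varnothing)$ in the Maker-Breaker convention.

### 2.2 Updating the game

Suppose that Left owns $A$, Right owns $B$, and nobody has won. What remains is the game $\mathcal G_A^B$ on $V\setminus(A\cup B)$. Its blue sets are the sets $W\setminus A$ with $W\in E_L$ and $W\cap B=\varnothing$. Its red sets are defined symmetrically. We omit braces and empty indices.

**Lemma 2.1 (Monotonicity [11, Lemma 3.4]).** *Let $\mathcal G$ and $\mathcal G'$ have the same elements. Suppose that every blue set of $\mathcal G$ contains a blue set of $\mathcal G'$, and that every red set of $\mathcal G'$ contains a red set of $\mathcal G$. If Left wins $\mathcal G$, then he wins $\mathcal G'$.*

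**Corollary 2.2.** *Let $f,f'$ be distinct edges of a graph $G$. If Left wins $\mathcal G(G)_f^{f'}$, then he wins $\mathcal G(G-f')_f$.*

*Proof.* The two games have the same elements and the same blue sets. Every red set of the second is a red set of the first. ∎

### 2.3 Decision problems

For each fixed $H$ and each of the two conventions, we consider the following problem.

> **$H$-Game**
>
> Input: A graph $G$, with no edge picked.
>
> Output: T if Left wins $\mathcal G(G)$, F otherwise.

**Proposition 2.3.** *$H$-Game is in PSPACE.*

*Proof.* The copies of $H$ can be listed in polynomial time. The game tree has depth at most $e(G)$, so a depth-first search evaluates it in polynomial space. ∎

### 2.4 Delay

Consider the variant of $\mathcal G$ in which Left starts and Right may pass on any turn. The *Left-delay* $\delta_L(\mathcal G)$ is the least integer $d$ such that Left can guarantee a win in which Right has passed at most $d$ times [11, 17]. If there is no such integer, we set $\delta_L(\mathcal G)=\infty$. The *Right-delay* $\delta_R(\mathcal G)$ is defined by exchanging the players.

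The Left-delay is finite if and only if Left wins $\mathcal G$. Indeed, when Right passes, Left can credit her with an arbitrary free element and continue with his winning strategy. If she later picks a credited element, he credits her with another one. The same holds with the players exchanged. In particular, we may use passes when describing a strategy whose only purpose is not to lose.

## 3 General results

### 3.1 Disjoint union

The *disjoint union* of games on disjoint sets of elements is obtained by taking the unions of their elements, of their blue sets and of their red sets.

**Lemma 3.1.** *If Left wins none of $\mathcal G_1,\dots,\mathcal G_k$, then he does not win their disjoint union.*

*Proof.* Right answers each move in the same component, using a non-losing strategy for that component. She passes if the component is exhausted. ∎

The next lemma is [11, Proposition 3.1], extended to allow an infinite Right-delay.

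**Lemma 3.2 (Race).** *If $\delta_L(\mathcal G)$ is finite and $\delta_L(\mathcal G)\le\delta_R(\mathcal G')$, then Left wins the disjoint union of $\mathcal G$ and $\mathcal G'$.*

*Proof.* Let $d=\delta_L(\mathcal G)$, and let $\sigma$ be a strategy that achieves it. If $d=0$, the first move of $\sigma$ wins, so assume that $d\ge1$. Since $\delta_R(\mathcal G')\ge d$, Left has a strategy $\sigma'$ as the second player on $\mathcal G'$, with passes, under which Right cannot win before he has passed $d$ times.

Left starts in $\mathcal G$, and then answers Right in the component where she has just played, using $\sigma$ or $\sigma'$. If she plays in $\mathcal G'$, and either $\sigma'$ prescribes a pass or $\mathcal G'$ is exhausted, he records a pass by Right in $\mathcal G$ and moves there according to $\sigma$.

The play in $\mathcal G$ follows $\sigma$, so it can only end with a win for Left. Moreover, his answer to the $d$-th recorded pass wins immediately, since otherwise Right could pass once more. Hence Right cannot win in $\mathcal G'$ first. ∎

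### 3.2 Gluing along an edge

From now on, $H$ is a fixed suitable graph and $h=v(H)$. If $H$ is 3-connected, we call every graph *admissible*. Otherwise, we set $\rho=\rho(H)$ and call a graph *admissible* if each of its connected subgraphs $J$ with $2\le v(J)\le h$ satisfies
$$e(J)-1\le\rho\,(v(J)-2).\tag{1}$$
In both cases, $H$ is admissible, and so is every subgraph of an admissible graph.

**Lemma 3.3 (Gluing).** *Let $G_1$ and $G_2$ be admissible graphs whose intersection consists of one edge $uv$ and its ends. Then $G_1\cup G_2$ is admissible, and every copy of $H$ in it lies in $G_1$ or in $G_2$.*

*Proof.* Let $J$ be a connected subgraph with at most $h$ vertices that lies in neither $G_1$ nor $G_2$. It has vertices outside $\{u,v\}$ on both sides, so it is not 3-connected. This settles the case where $H$ is 3-connected.

In the other case, let $J_i=J\cap G_i$. Suppose that $J$ contains exactly one of $u,v$. Applying (1) to $J_1$ and $J_2$ gives
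$$e(J)\le2+\rho\,(v(J)-3)<1+\rho\,(v(J)-2).$$
So $J$ satisfies (1) strictly, and is not a copy of $H$.

Now suppose that $J$ contains both $u$ and $v$. Adding the inequalities (1) for the connected graphs $J_1+uv$ and $J_2+uv$ gives
$$e(J)-1\le e(J+uv)-1\le\rho\,(v(J)-2).$$
So $J$ satisfies (1). If $J$ were a copy of $H$, equality would hold throughout. Then $uv\in E(J)$, and $J_1$ would be a proper subgraph of $J$ with at least three vertices and $\rho(J_1)=\rho$. This is impossible because $H$ is strictly 2-balanced. ∎

**Lemma 3.4.** *There is an admissible graph $K$ such that Left wins $\mathcal G(K)$ in both conventions.*

*Proof.* It suffices to find an admissible $K$ that is *Ramsey for $H$*, meaning that every 2-coloring of its edges contains a monochromatic copy of $H$. The Maker-Maker game on such a graph cannot be drawn, so Left wins it by strategy stealing [13]. He then wins the Maker-Breaker game by Lemma 2.1.

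If $H$ is 3-connected, take a large complete graph. Otherwise, we use the random Ramsey theorem of Rödl and Ruciński [19], with its exponential error bound. For our graph $H$, it states that there are $\beta,C>0$ such that, for large $N$ and $p=CN^{-1/\rho}$, the random graph $G(N,p)$ fails to be Ramsey for $H$ with probability at most $\exp(-\beta N^2p)$.

If $J$ has at most $h$ vertices and violates (1), then its expected number of copies is at most
$$N^{v(J)}p^{e(J)}=N^2p\cdot N^{v(J)-2}p^{e(J)-1}=o(N^2p).$$
There are finitely many such $J$. By Harris's inequality, $G(N,p)$ is admissible with probability at least $\exp(-o(N^2p))$. For large $N$ this exceeds $\exp(-\beta N^2p)$, so some graph has both properties. ∎

### 3.3 A gadget that keeps the initiative

We now find a graph $F$ with an edge $b$ that Left can pick with a threat. Right must have no faster threat in $F$, and her answer must give her no threat of her own.

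**Lemma 3.5 (Gadget).** *For each convention, there are an admissible graph $F$, an edge $b$ of $F$ and an integer $d$ such that:*

1. *$\delta_L(\mathcal G(F)_b)=d$.*
2. *$\delta_R(\mathcal G(F)^f)\ge d$ for every edge $f$ of $F$.*
3. *$\delta_R(\mathcal G(F)_b^f)=\infty$ for every edge $f\ne b$ of $F$.*
4. *Left does not win $\mathcal G(F)$.*

*Proof.* Call a pair $(F,b)$ *good* if $F$ is admissible and Left wins $\mathcal G(F)_b$. In other words, he wins when allowed to make the first two moves, the first being $b$.

Suppose that Left wins $\mathcal G(K)$ for an admissible graph $K$. Let $b$ be his first move and let $f$ be any other edge. He wins $\mathcal G(K)_b^f$, so $(K-f,b)$ is good by Corollary 2.2. We have shown:

> $(*)$ If $K$ is admissible and Left wins $\mathcal G(K)$, then there is a good pair $(F,b)$ with $e(F)<e(K)$.

By Lemma 3.4, good pairs exist. Choose one that minimizes $e(F)$ and, subject to this, minimizes $d=\delta_L(\mathcal G(F)_b)$. Item 1 holds by definition, and item 4 follows from $(*)$.

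In the Maker-Breaker convention there are no red sets, so items 2 and 3 are immediate. In the Maker-Maker convention, exchanging the colors gives
$$\delta_R(\mathcal G(F)^f)=\delta_L(\mathcal G(F)_f).$$
This is infinite if $(F,f)$ is not good, and at least $d$ if it is. This proves item 2.

Finally, suppose that Right wins $\mathcal G(F)_b^f$. Exchanging the colors, Left wins $\mathcal G(F)_f^b$. By Corollary 2.2, the pair $(F-b,f)$ is good, which contradicts the minimality of $e(F)$. This proves item 3. ∎

The triple $(F,b,d)$ depends only on $H$ and on the convention, so it is a constant in our reduction.

## 4 Complexity results

Both reductions start from a quantified Boolean formula
$$\Phi=\exists x_1\forall y_1\cdots\exists x_n\forall y_n\ (\tau_1\vee\dots\vee\tau_m),$$
where each term $\tau_j$ is a conjunction of distinct literals. Deciding whether $\Phi$ is true is PSPACE-complete, by negating the usual problem in conjunctive normal form [22]. We refer to the existential player as Satisfier and to the universal player as Falsifier.

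### 4.1 Maker-Breaker games of rank 4 and large girth are PSPACE-complete

The *rank* of a hypergraph is the size of its largest edge. Its *girth* is half the length of a shortest cycle in its incidence graph.

**Theorem 4.1.** *For every fixed $g$, deciding whether Maker wins the Maker-Breaker game on a hypergraph of rank 4 and girth at least $g$ is PSPACE-complete.*

Membership in PSPACE is proved as in Proposition 2.3. For hardness, we fix an integer $\ell\ge2$ and build from $\Phi$ a hypergraph $(V,\mathcal E)$ of girth at least $2\ell$.

#### 4.1.1 Idea of the construction

Consider a cycle of triples in which consecutive triples share one element. A player who owns one of the shared elements, and has the move, can force the opponent all the way around the cycle and finish with a double threat. This mechanism is basic to the theory of rank 3 [10, 16].

We add a fourth element, a *key*, to some of the triples. The forcing sequence is then available once Left owns all the keys. Some cycles encode the variables and supply keys, while others encode the terms. As in [9, 15, 18], deviations from the intended play are punished by a move that leaves a pairing.

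#### 4.1.2 Definition of the game

A *ring* has distinct *joints* $c_0,\dots,c_{k-1}$ and *guards* $g_0,\dots,g_{k-1}$. Its *cells* are the sets $\{c_i,c_{i+1},g_i\}$, with indices modulo $k$. These cells are called *plain*, and we allow two modifications.

- A *keyed cell* has a fourth element, its *key*, which is a joint of another ring.
- A *short cell* has its guard deleted.

A *corridor* is a sequence of $2\ell$ consecutive plain cells. It has two end joints and a middle joint.

We describe each ring by listing its *landmarks* in cyclic order. Consecutive landmarks are connected by one corridor.

- For $1\le i\le n$, the ring $X_i$ has two landmarks: a short cell $\{x_i,\neg x_i\}$ and a joint $a_i$.
- For $1\le i\le n$, the landmarks of the ring $Y_i$ are a joint $s_i$, a cell with key $a_i$, a cell with key $s_{i-1}$ if $i>1$, a joint $y_i$, and a joint $\neg y_i$.
- For $1\le j\le m$, the landmarks of the ring $T_j$ are the joint $s_n$ and one keyed cell for each of the following keys: $a_1,\dots,a_n$, $s_1,\dots,s_{n-1}$, and the literals of $\tau_j$.

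All unnamed joints and all guards are new elements. An element *belongs* to the ring in which it is a joint or a guard, except that $s_n$ belongs only to $Y_n$. Thus every element belongs to exactly one ring.

Let $V$ be the set of all elements, $\mathcal E$ the set of all cells, and $\mathcal E_4$ the set of keyed cells. The hypergraph $(V,\mathcal E)$ has rank 4 and can be built in polynomial time.

**Claim 1.** *If the middle joint of every corridor is split into two elements, one for each cell containing it, then the incidence graph becomes a forest. In particular, $(V,\mathcal E)$ has girth at least $2\ell$.*

*Proof.* After splitting, each half-corridor is a pendant tree. Remove these trees. Each keyed cell is now attached to the rest only through its key, so it is pendant too. The only other cells are the short cells, which are pairwise disjoint. This proves the first assertion.

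Every cycle of the original incidence graph therefore uses a middle joint, and so it passes through all $2\ell$ cells of that corridor. ∎

#### 4.1.3 Regular play

We show that Left wins if $\Phi$ is true, even when the keyed cells are also winning sets for Right. This strengthening is needed for the Maker-Maker $C_4$-game.

**Claim 2.** *If $\Phi$ is true, then Left wins $(V,\mathcal E,\mathcal E_4)$.*

*Proof.* We first ignore the red sets.

Suppose that Left owns one joint of a cell and its key, if any, while the other joint and the guard are free. By picking the other joint, he forces Right to pick the guard. Repeating this step, he can *run* along a ring.

Suppose now that he is to move in a ring with no short cell, that he owns one joint and all the keys, and that the other joints and guards are free. Then he wins by running all the way around, since the last joint he picks threatens two cells at once.

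For $i=1,\dots,n$, Left plays the following two steps.

1. He picks the literal among $x_i,\neg x_i$ that Satisfier's winning strategy makes true. The short cell forces Right to pick the opposite literal. Left then runs along the corridor from his literal to $a_i$.
2. He now owns all the keys of $Y_i$, and he picks $s_i$. If Right's answer does not belong to $Y_i$, he wins by running around $Y_i$. Otherwise, consider the arc from $s_i$ to $y_i$ that avoids $\neg y_i$, and the arc from $s_i$ to $\neg y_i$ that avoids $y_i$. They share only $s_i$, so one of them avoids Right's answer. Left runs along that arc, and regards the literal at its end as the one Falsifier has made true.

If he has not won by the end of these steps, Left is to move, and he owns every $a_i$, every $s_i$ and every true literal. No element belonging to a ring $T_j$ has been picked. Some term $\tau_j$ is true, so he wins by running around $T_j$ from $s_n$.

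It remains to check that Right cannot complete a keyed cell first. Call a move of Right *regular* if it answers an immediate threat as above, or if it answers $s_i$ with an element belonging to $Y_i$. She makes at most two irregular moves. The first is an answer to some $s_i$, after which Left makes only immediate threats. The second ignores such a threat, after which he wins at once.

Every regular move belongs to a ring all of whose keys Left already owns. To complete a keyed cell, Right needs its key, so its ring is not of that kind. She would therefore have to pick its two joints and its guard by three irregular moves, which is impossible. ∎

#### 4.1.4 Right's strategy

A cell is *dead* if Right owns one of its elements, and *live* otherwise. In the next claim, the deleted guard of a short cell counts as an element owned by Left.

**Claim 3.** *Suppose that a ring has a dead cell, and that Left owns at most one of the joints and guards of its live cells. Then there are disjoint pairs of free joints and guards of this ring such that every live cell contains a pair.*

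*Proof.* Removing one dead cell leaves a path of cells. Let $w$ be Left's element in the statement, or an arbitrary joint if he has none.

If $w$ is a joint, assign to each cell of the path its guard and its joint farther from $w$. If $w$ is a guard, assign both joints to the cell containing $w$, and treat the other cells as before. These pairs are disjoint and avoid $w$. Those assigned to live cells consist of free elements. ∎

We say that Right *closes* a ring when she fixes such pairs, all made of elements belonging to that ring. From then on, when Left picks an element of a pair whose partner is free, she picks the partner. She passes after his other moves belonging to the ring. Left never completes a cell of a closed ring.

When closing a ring $T_j$, we count $s_n$ as owned by Left unless Right owns it. This ensures that the pairs avoid $s_n$.

A ring is *fresh* if it is not closed and no element belonging to it has been picked. Left cannot complete a cell of a fresh ring in one move.

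**Claim 4.** *If $\Phi$ is false, then Left does not win $(V,\mathcal E,\varnothing)$.*

*Proof.* It suffices for Right to ensure that every ring is fresh or closed whenever Left is to move.

First observe that if Left picks an element belonging to a fresh ring $X_i$ or $Y_i$, then Right can pick a free literal of that ring and close it by Claim 3. In the case of $X_i$, her move kills the short cell, so its deleted guard does not count. We call this the *local answer*.

Right initially maintains the following invariant, for some $k\in\{0,\dots,n\}$.

- The rings $X_1,\dots,X_k$ and $Y_1,\dots,Y_k$ are closed. Each other ring $X_i$ is fresh or closed. All remaining rings are fresh.
- The variable of each closed ring has a value, and Right owns its false literal.
- The values of $y_1,\dots,y_k$ follow Falsifier's winning strategy.

The invariant holds at the start with $k=0$. If $k=n$, then every term has a false literal, so every ring $T_j$ has a dead cell. Right closes all these rings, and we are done.

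Suppose that $k<n$, and let $z$ be Left's next move. In three cases, Right preserves the invariant.

- If $z$ belongs to a closed ring, she follows its pairing.
- If $z$ belongs to a fresh ring $X_i$, she gives the local answer and declares the literal she picked to be false.
- If $z=s_{k+1}$ and $X_{k+1}$ is closed, then $x_1,y_1,\dots,x_{k+1}$ all have values. She gives the local answer, picking the literal of $Y_{k+1}$ that Falsifier's strategy makes false. The value of $k$ increases by one.

In all other cases, she picks the element $w$ given by the following table.

| Left's move $z$ | Right's answer $w$ |
|---|---|
| $z$ belongs to some $T_j$ | $s_n$ |
| $z$ belongs to a fresh $Y_i$, and $z\ne s_i$ | $s_i$ |
| $z=s_i$ with $i>k+1$ | $s_{i-1}$ |
| $z=s_{k+1}$, and $X_{k+1}$ is fresh | $a_{k+1}$ |

In each row, $w$ differs from $z$ and belongs to a ring that was fresh before Left's move, so $w$ is free. Picking $w$ kills a cell in the ring of $z$, in the ring of $w$, and in every ring $T_j$. In each of these rings, Left owns at most one joint or guard of a live cell:

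- In a ring $Y_i$, it can only be $z$.
- In $X_{k+1}$, which occurs in the last row, it can only be the deleted guard.
- In a ring $T_j$, it can only be $z$ in the first row, and only $s_n$ in the other rows.

Right closes all these rings by Claim 3. Every ring that is not closed is now a fresh $X_i$ or $Y_i$. For the rest of the game, she follows her pairings and gives local answers. ∎

By Claims 2 and 4 and Lemma 2.1, Left wins $(V,\mathcal E,\varnothing)$ if and only if $\Phi$ is true. Taking $2\ell\ge g$ proves Theorem 4.1.

### 4.2 $H$-Game is PSPACE-complete

**Theorem 4.2.** *Let $H$ be a fixed graph that is 3-connected, or strictly 2-balanced with at least four edges. Then $H$-Game is PSPACE-complete, both in the Maker-Maker convention and in the Maker-Breaker convention.*

Before proving the theorem, we record its main special cases.

**Corollary 4.3.** *In both conventions, $H$-Game is PSPACE-complete if $H$ is $K_k$ or $C_k$ with $k\ge4$, or $K_{s,t}$ with $s,t\ge2$. Unless P = PSPACE, the least number of edges of a target whose Maker-Breaker game is PSPACE-complete is exactly four.*

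*Proof.* The cliques $K_k$ with $k\ge4$ and the graphs $K_{s,t}$ with $s,t\ge3$ are 3-connected. Cycles and the graphs $K_{2,t}$ with $t\ge2$ are strictly 2-balanced. The cycle $C_4$ has four edges, and Maker-Breaker games of rank at most 3 are solvable in polynomial time [10]. ∎

We now fix $H$ and a convention. Let $(F,b,d)$ be given by Lemma 3.5, and let $(V,\mathcal E)$ be the hypergraph of Section 4.1 with $\ell=h$.

#### 4.2.1 Idea of the construction

We turn each cell into a copy of $H$ by padding it with extra edges, called *roots*. Once Left owns all the roots, the players are playing the game of Section 4.1. The roots also spoil the padded cells for Right, much as in Byskov's reduction from Maker-Breaker to Maker-Maker games [5].

We attach a copy of $F$ to every root, and Left picks the roots one at a time. If Right answers inside the attached copy, that copy becomes harmless. If she answers anywhere else, she loses a race.

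#### 4.2.2 Definition of the board

For each cell $C$, take a new copy $H_C$ of $H$. Label $|C|$ distinct edges of $H_C$ with the elements of $C$, placing the two joints on vertex-disjoint edges. The unlabeled edges are the *roots*, and $Q$ denotes the set of all roots. Orient the labeled edges arbitrarily. Then identify all edges that have the same label, tail with tail and head with head. Call the result $G_0$.

**Claim 5.** *The graph $G_0$ is simple and admissible. Its edges correspond bijectively to $V\cup Q$, and its copies of $H$ are exactly the graphs $H_C$.*

*Proof.* Let $G'$ be obtained by making all the identifications except those at the middle joints of the corridors. By Claim 1, each component of $G'$ is built by adding the graphs $H_C$ one at a time, each glued along a single edge. By Lemma 3.3, $G'$ is admissible and has no other copies of $H$.

Along a half-corridor, the successive joints are pairwise vertex-disjoint edges, and each one separates the cells before it from the cells after it. The unidentified middle joint is therefore at distance at least $h$ from the end joint, which any path leaving the half-corridor must meet. In particular, any two unidentified middle joints are at distance at least $h\ge4$. The remaining identifications thus create no loops and merge no edges other than the intended ones.

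Let $J$ be a connected subgraph of $G_0$ with at most $h$ vertices. If $J$ contains no vertex of a middle joint, then it is a subgraph of $G'$. Otherwise, it cannot reach the end joints of the corridor whose middle joint it meets. It then lies in a chain of copies $H_C$ glued successively along edges, to which Lemma 3.3 applies again. In both cases, $J$ is admissible, and it is a copy of $H$ only if it is some $H_C$. ∎

For each root $r$, take a new copy $F_r$ of $F$, called a *gadget*, and glue it to $G_0$ by identifying its edge $b$ with $r$. For $S\subseteq Q$, define
$$G_S=G_0\cup\bigcup_{r\in S}F_r,\qquad \Gamma(S)=\mathcal G(G_S)_{Q\setminus S}.$$
In $\Gamma(S)$, the roots in $S$ carry gadgets, while the other roots are already owned by Left. By Lemma 3.3, every copy of $H$ in $G_S$ is some $H_C$ or lies in a single gadget.

The reduction outputs the uncolored graph $G_Q$, which can be built in polynomial time. Note that $\mathcal G(G_Q)=\Gamma(Q)$.

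#### 4.2.3 Right's strategy

**Claim 6.** *If $\Phi$ is false, then Left does not win $\mathcal G(G_Q)$.*

*Proof.* The edge set of $G_Q$ is the disjoint union of $V$ and the sets $E(F_r)$. Shrink each blue set $E(H_C)$ to $C$, and delete each red set $E(H_C)$. By Lemma 2.1, this cannot harm Left.

The resulting game is the disjoint union of $(V,\mathcal E,\varnothing)$ and the games $\mathcal G(F_r)$. Left wins none of these, by Claim 4 and item 4 of Lemma 3.5. Lemma 3.1 concludes the proof. ∎

#### 4.2.4 Left's strategy

We first show that one free move does not let Right win any faster than Left can win in a gadget. This requires a pairing that survives the loss of any one edge.

**Claim 7.** *For every edge $z_0$ of $G_0$, there are disjoint pairs of edges of $G_0$ that avoid $z_0$, such that every $H_C$ contains a pair.*

*Proof.* For each keyed cell, choose two edges other than $z_0$ among its guard and its two joints. Distinct keyed cells have no joint in common.

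If $C$ is plain or short, then $H_C$ has two edges that are guards or roots, since $e(H)\ge4$. These lie in no other $H_{C'}$, and we choose them as the pair. For at most one cell, this pair contains $z_0$. In that case, we replace $z_0$ by a joint of $C$ that is not a joint of any keyed cell. For a plain cell, a joint interior to its corridor will do. For a short cell, either joint will do. ∎

**Claim 8.** *For every $S\subseteq Q$ and every element $z$ of $\Gamma(S)$, we have $\delta_R(\Gamma(S)^z)\ge d$.*

*Proof.* We describe a strategy for Left, with passes, under which Right cannot win before he has passed $d$ times. Right owns $z$ and moves first.

For an edge $f$ of $G_S$, set $\pi(f)=r$ if $f$ lies in a gadget $F_r$ with $r\in S$, and $\pi(f)=f$ otherwise. Take the pairs given by Claim 7 for $z_0=\pi(z)$.

A gadget is *open* once one of its edges has been picked. If $z$ lies in a gadget, we consider that Right has opened it. Left will open a gadget only by picking its root. When a gadget is opened, he fixes a *local strategy* for it, as the second player and with passes:

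- If Right opened it, then item 2 of Lemma 3.5 gives a strategy under which she cannot win there before he has passed $d$ times there.
- If Left opened it, then he passes after her first move there. Item 3 of Lemma 3.5 then gives a strategy under which she never wins there.

When Right picks an edge $f$, Left applies the first rule that fits.

1. If $f$ lies in a gadget that was already open, he follows its local strategy. He passes if that strategy says so, or if the gadget is exhausted.
2. If $\pi(f)$ lies in a pair of which he owns no edge, he picks the other edge of that pair.
3. Otherwise, he passes.

Consider a pair $P$, and the first time Right picks an edge $f$ with $\pi(f)\in P$. This edge is not $z$, since $\pi(z)\notin P$. Suppose that Left owns no edge of $P$ at this time. Then neither player had opened a gadget attached to an edge of $P$, and the other edge of $P$ is free. So rule 2 applies and is legal. After this, Left owns an edge of $P$, and rule 2 never applies to $P$ again.

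It follows that Right never owns both edges of a pair, so she never completes any $H_C$. She can only win inside a gadget. After a gadget is opened, the moves in it follow its local strategy, and each local pass is an actual pass by Left. Hence she cannot win before he has passed $d$ times. ∎

**Claim 9.** *If $\Phi$ is true, then Left wins $\Gamma(S)$ for every $S\subseteq Q$.*

*Proof.* We use induction on $|S|$.

The game $\Gamma(\varnothing)$ has element set $V$ and blue sets $\mathcal E$. Any red set comes from a copy $H_C$ without a root. Since $e(H)\ge4$, such a cell $C$ is keyed. So Left wins $\Gamma(\varnothing)$ by Claim 2 and Lemma 2.1.

Now let $r\in S$ and $S'=S\setminus\{r\}$. Left picks $r$. The graphs $G_{S'}$ and $F_r$ share no other edge, and every copy of $H$ lies in one of them. The updated game is therefore the disjoint union of $\Gamma(S')$ and $\mathcal G(F_r)_r$. Let $z$ be Right's answer. It does not win, since it is her first edge.

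- Suppose that $z$ lies in $F_r$. Then $\delta_R(\mathcal G(F_r)_r^z)=\infty$ by item 3 of Lemma 3.5, while $\delta_L(\Gamma(S'))$ is finite by induction. Left wins by Lemma 3.2.
- Suppose that $z$ does not lie in $F_r$. Then item 1 of Lemma 3.5 and Claim 8 give
$$\delta_L(\mathcal G(F_r)_r)=d\le\delta_R(\Gamma(S')^z).$$
Again, Left wins by Lemma 3.2. ∎

By Claim 6, and Claim 9 with $S=Q$, Left wins $\mathcal G(G_Q)$ if and only if $\Phi$ is true. Together with Proposition 2.3, this proves Theorem 4.2.

## 5 Conclusion

We have shown that precolored edges are not needed for the hardness of Ramsey achievement games, and that a target as small as $C_4$ or $K_4$ suffices. Since almost all graphs are 3-connected, the $H$-game is PSPACE-complete for almost all targets, in both conventions. Among strictly 2-balanced targets, the Maker-Breaker convention is now fully classified: it is in P with at most three edges and PSPACE-complete otherwise.

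The Maker-Maker triangle game is not settled by our method. The proof of Lemma 3.5 works for triangles, but a triangle has too few edges to hold a keyed cell. Another natural case is $K_4$ minus an edge, where gluing two copies along an edge already creates new copies.

Our boards have unbounded degree, notably because $s_n$ lies in every ring $T_j$. It would be interesting to know whether Theorem 4.2 holds on boards whose maximum degree depends only on $H$.

Finally, Slany [21] also considered avoidance games, in which completing a copy of $H$ loses. We have not addressed them. Our gadget relies on the fact that owning an extra edge never hurts, so removing the precolored edges from those games would require a different argument.

## References

[1] J. Beck. *Combinatorial Games: Tic-Tac-Toe Theory*. Cambridge University Press, 2008.

[2] J. C. Brinkmann and A. Srivastav. Faster algorithms for deciding the unbiased Maker-Breaker triangle game on general graphs. arXiv:2607.18569, 2026.

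[3] S. A. Burr, P. Erdős and L. Lovász. On graphs of Ramsey type. *Ars Combinatoria* 1, 1976.

[4] S. A. Burr, J. Nešetřil and V. Rödl. On the use of senders in generalized Ramsey theory for graphs. *Discrete Mathematics* 54, 1985.

[5] J. M. Byskov. Maker-Maker and Maker-Breaker games are PSPACE-complete. BRICS Report RS-04-14, 2004.

[6] V. Chvátal and P. Erdős. Biased positional games. *Annals of Discrete Mathematics* 2, 1978.

[7] E. Duchêne, V. Gledel, F. Mc Inerney, N. Nisse, N. Oijid, A. Parreau and M. Stojaković. Complexity of Maker-Breaker games on edge sets of graphs. *Discrete Applied Mathematics*, 2025. arXiv:2302.10972.

[8] P. Erdős and J. L. Selfridge. On a combinatorial game. *Journal of Combinatorial Theory, Series A* 14, 1973.

[9] F. Galliot. 4-uniform Maker-Breaker and Maker-Maker games are PSPACE-complete. arXiv:2509.13819, 2025.

[10] F. Galliot, S. Gravier and I. Sivignon. Maker-Breaker is solved in polynomial time on hypergraphs of rank 3. arXiv:2209.12819, 2022.

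[11] F. Galliot and J. Sénizergues. A unified convention for achievement positional games. arXiv:2503.18163, 2025.

[12] F. Galliot and J. Sénizergues. Maker-Maker games of rank 4 are PSPACE-complete. *STACS*, 2026. arXiv:2504.14256.

[13] A. W. Hales and R. I. Jewett. Regularity and positional games. *Transactions of the American Mathematical Society* 106, 1963.

[14] F. Harary. Achievement and avoidance games for graphs. *Annals of Discrete Mathematics* 13, 1982.

[15] F. O. Koepke. Solving Maker-Breaker games on 5-uniform hypergraphs is PSPACE-complete. arXiv:2502.20271, 2025.

[16] M. Kutz. *The Angel Problem, Positional Games, and Digraph Roots*. PhD thesis, Freie Universität Berlin, 2004.

[17] I. Leader. *Hypergraph Games*. Lecture notes, 2008.

[18] M. L. Rahman and T. Watson. 6-uniform Maker-Breaker game is PSPACE-complete. *Combinatorica* 43, 2023. This refines the original hardness result of [20].

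[19] V. Rödl and A. Ruciński. Threshold functions for Ramsey properties. *Journal of the American Mathematical Society* 8, 1995.

[20] T. J. Schaefer. On the complexity of some two-person perfect-information games. *Journal of Computer and System Sciences* 16, 1978.

[21] W. Slany. Graph Ramsey games. Technical Report DBAI-TR-99-34, 1999. arXiv:cs/9911004.

[22] L. J. Stockmeyer and A. R. Meyer. Word problems requiring exponential time. *STOC*, 1973.
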